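\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}


\begin{document}

\begin{frontmatter}

\title{An elementary proof of the monotonicity of the apsidal angle in power-law potential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded orbit of a central force turns by a fixed angle, the apsidal angle, between a pericentre and the next apocentre. For attractive forces proportional to $r^{-(\al+1)}$ with $-2<\al<1$, Castelli proved with the help of a computer that this angle has negative derivative with respect to the eccentricity.

In this paper we give a short and self-contained proof. The logarithmic derivative of the radius solves a cubic Li\'enard equation, and polar coordinates in a suitable phase plane express the apsidal angle as a regular integral over $[0,\pi]$. The derivative of that integral is $(\al-1)(\al+2)$ times a positive quantity. All the exponents, including the logarithmic case, are treated at once.
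\end{abstract}
\end{frontmatter}

\section{Introduction}

The apsidal angle of a bounded orbit in a central field is the angle swept by the position vector while the distance from the centre grows from its minimum to its maximum. Newton computed it for nearly circular orbits and found $\pi/\sqrt{2-\al}$ when the attraction is proportional to $r^{-(\al+1)}$. The inverse square law ($\al=1$) and the linear law ($\al=-2$) keep this value on every bounded orbit, and by Bertrand's theorem \cite{Bertrand} they are the only forces whose bounded orbits are all closed. For the other exponents the angle changes with the shape of the orbit, and one would like to know in which direction.

To fix the notation, let $\al<2$ and consider
\begin{equation}\label{eq:system}
\ddot u=-\frac{u}{|u|^{\al+2}},\qquad u\in\R^2\setminus\{0\}.
\end{equation}
A positive constant in front of the force can be absorbed in the unit of time. Put $V_\al(r)=r^{-\al}/\al$ for $\al\neq0$ and $V_0(r)=-\log r$. In polar coordinates $(r,\theta)$ the first integrals are the energy $E=\frac12|\dot u|^2-V_\al(r)$ and the angular momentum $\ell=r^2\dot\theta$, which we take positive. On a bounded non circular orbit $r$ oscillates between two values $0<r_-<r_+$. The apsidal angle and the eccentricity are
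\begin{equation}\label{eq:def}
\Delta_\al\theta=\int_{r_-}^{r_+}\frac{\ell\,dr}{r^2\sqrt{2\big(E+V_\al(r)\big)-\ell^2/r^2}},
\qquad e=\frac{r_+-r_-}{r_++r_-}\in(0,1).
\end{equation}
Because the force is homogeneous, $\Delta_\al\theta$ depends only on $\al$ and $e$.

The dependence on $e$ was explored numerically and perturbatively by Valluri et al.\ \cite{Valluri}. Castelli established the monotonicity for $\al=0$ in \cite{Castelli14} and for all $\al\in(-2,1)$ in \cite{Castelli15}. The latter proof combines the duality between power laws, estimates on the coefficients of a power series, and interval arithmetic. Rojas \cite{Rojas} then applied Schaaf's criterion \cite{Schaaf} for the period of an oscillator. Together with the duality, this gives a shorter proof for $\al\in(-2,-\frac23)\cup(\frac12,1)$, and shows that the angle increases when $\al<-2$ or $1<\al<2$. Rojas also points out a link with the family of centres studied in \cite{MRV}.

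The integral \eqref{eq:def} appears in geometry as well. It governs the curves that shrink homothetically under a power of their curvature, which were classified by Abresch and Langer \cite{AL} in the case corresponding to $\al=0$ and by Andrews \cite{Andrews} for general powers. Recently Tao \cite{Tao} determined the behaviour of a two-parameter family of period integrals, whose members with $(p,q)=(\al,2)$ are the apsidal angles. This yields the whole range $-2<\al<1$ without a computer. After a reduction by duality, the period is written in \cite{Tao} as a singular convolution involving the width of an auxiliary potential well, and the monotonicity comes from a chain of differential inequalities for the two inverse branches of that well.

Our purpose is to give a direct proof of the theorem of \cite{Castelli15}.

\begin{theorem}\label{theo:main}
Let $-2<\al<1$. Then $\Delta_\al\theta$ is a smooth function of $e\in(0,1)$ and
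$$
\frac{\partial\Delta_\al\theta}{\partial e}<0.
$$
\end{theorem}

We use no duality, no monotonicity criterion and no estimate of a singular integral. The only tool beyond calculus is the smooth dependence of the solution of a scalar differential equation on its initial value. There are three steps. In Section \ref{sec:orbit} we show that $x=d\log r/d\theta$ solves a Li\'enard equation whose coefficients are the same for all orbits. In Section \ref{sec:formula} we pass to polar coordinates in a phase plane where the angular speed is a monotone function of the distance from the origin. In Section \ref{sec:proof} we conclude by observing that more eccentric orbits run farther from the origin. Section \ref{sec:other}, which is not needed for Theorem \ref{theo:main}, recovers in a few more lines the increasing cases found in \cite{Rojas}.

The choice of the phase plane and the comparison of angular speeds are due to Sabatini \cite{Sabatini}, who used them to study the period function of general Li\'enard equations. What we add is the reduction of the apsidal problem to an equation of that type, which we have not found in the literature on the apsidal angle. The special case of Sabatini's method that we need is proved in full below.

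\section{The orbital equation in Li\'enard form}\label{sec:orbit}

Throughout the paper we write $\Theta$ for $\Delta_\al\theta$ and set
\begin{equation}\label{eq:const}
\beta=2-\al>0,\qquad k=\frac{2+\beta}{3},\qquad c=\beta-k^2=\frac{(1-\al)(2+\al)}{9}.
\end{equation}
Thus $c>0$ exactly when $-2<\al<1$.

If $u(t)$ solves \eqref{eq:system}, so does $a\,u(a^{-1-\al/2}t)$ for every $a>0$, with the same $\Theta$ and the same $e$. We may therefore assume that
$$
r_-=1,\qquad r_+=\lambda:=\frac{1+e}{1-e}.
$$

\begin{lemma}\label{lem:family}
For each $e\in(0,1)$ there is one orbit with these apsidal distances, up to rotations. Its angular momentum is a smooth function of $e$ and satisfies $1<\ell^2<\lambda^\beta$ and $d\ell/de>0$.
\end{lemma}

\begin{proof}
The radial equation is $\ddot r=(\ell^2-r^\beta)r^{-3}$. A solution with $\dot r=0$ at $r=1$ thus satisfies
\begin{equation}\label{eq:energy}
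\dot r^2=2\int_1^r(\ell^2-\xi^\beta)\,\xi^{-3}\,d\xi .
\end{equation}
The right hand side vanishes at $r=\lambda$ if and only if
$$
\ell^2=\int_1^\lambda \xi^{\beta}\,\xi^{-3}\,d\xi\Big/\int_1^\lambda \xi^{-3}\,d\xi .
$$
This is a weighted mean of $\xi^\beta$ over $[1,\lambda]$, so $1<\ell^2<\lambda^\beta$. For this value of $\ell$ the integrand in \eqref{eq:energy} changes sign once in $(1,\lambda)$, from positive to negative. Hence the right hand side of \eqref{eq:energy} is positive on $(1,\lambda)$ with simple zeros at the endpoints, and the orbit exists. Finally $d\lambda/de>0$ and
$$
\frac{d\ell^2}{d\lambda}=(\lambda^\beta-\ell^2)\,\lambda^{-3}\Big/\int_1^\lambda \xi^{-3}\,d\xi>0 .
$$
\end{proof}

It follows that the parameter
\begin{equation}\label{eq:sigma}
\sigma:=1-\ell^{-2}\qquad\text{satisfies}\qquad \sigma>0,\quad \frac{d\sigma}{de}>0 .
\end{equation}
From now on the independent variable is $\theta$, measured from a pericentre, and a prime stands for $d/d\theta$. The next apocentre is reached at $\theta=\Theta$.

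\begin{lemma}\label{lem:lienard}
The function $x=r'/r$ is positive on $(0,\Theta)$ and satisfies
\begin{equation}\label{eq:lienard}
x''=3k\,xx'-\beta(x+x^3),
\end{equation}
with $x(0)=x(\Theta)=0$, $x'(0)=\sigma$ and $x'(\Theta)<0$.
\end{lemma}

\begin{proof}
Since $\dot r>0$ between the two apsides and $\dot r=0$ at them, the same is true of $x$. Let $z=1/r$ and $w=r^\beta/\ell^2$. The classical Binet equation $z''+z=\ell^{-2}z^{\al-1}$ reads $z''+z=wz$. As $x=-z'/z$, we get
$$
x'=1+x^2-w,\qquad w'=\beta xw .
$$
Differentiating the first relation and eliminating $w$ gives
$$
x''=2xx'-\beta x(1+x^2-x'),
$$
which is \eqref{eq:lienard}. Moreover $x'(0)=1-\ell^{-2}$, and $x'(\Theta)=1-\lambda^\beta/\ell^2<0$ by Lemma \ref{lem:family}.
\end{proof}

Note that the eccentricity enters only through the initial slope $\sigma$.

\section{A regular integral for the apsidal angle}\label{sec:formula}

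Let $y=x'-kx^2$. By \eqref{eq:lienard} we have $y'=kxx'-\beta(x+x^3)$, and so
\begin{equation}\label{eq:xy}
x'=y+kx^2,\qquad y'=kxy-\beta x-cx^3 .
\end{equation}
The point of this choice of $y$ is that the terms containing $k$ cancel in
\begin{equation}\label{eq:cross}
yx'-xy'=y^2+\beta x^2+cx^4 .
\end{equation}

By Lemma \ref{lem:lienard}, as $\theta$ runs over $[0,\Theta]$ the point $(x,y)$ leaves $(0,\sigma)$, crosses the half plane $x>0$ and arrives on the negative $y$-axis. In particular it avoids the origin. We can therefore write
$$
x=\rho\sin\varphi,\qquad y=\rho\cos\varphi
$$
with smooth functions $\rho>0$ and $\varphi$ such that $\rho(0)=\sigma$, $\varphi(0)=0$ and $\varphi(\Theta)=\pi$. From $\rho^2\varphi'=yx'-xy'$ and $\rho\rho'=xx'+yy'$ we obtain
\begin{align}
\varphi'&=\Omega(\varphi,\rho):=\cos^2\varphi+\beta\sin^2\varphi+c\rho^2\sin^4\varphi,\label{eq:Omega}\\
\rho'&=P(\varphi,\rho):=k\rho^2\sin\varphi+\big(1-\beta-c\rho^2\sin^2\varphi\big)\rho\sin\varphi\cos\varphi .\label{eq:P}
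\end{align}
The form of $P$ will play no role. All that matters is that it is smooth and does not depend on $e$.

Let $F=P/\Omega$, a smooth function on the open set $\{\Omega>0\}$, and let $R(\varphi,\sigma)$ be the maximal solution of
\begin{equation}\label{eq:cauchy}
\frac{\partial R}{\partial\varphi}=F(\varphi,R),\qquad R(0,\sigma)=\sigma .
\end{equation}

\begin{proposition}\label{prop:formula}
Let $-2<\al<1$, $e\in(0,1)$ and $\sigma=\sigma(e)$. Then $R(\cdot,\sigma)$ is defined and positive on $[0,\pi]$, and
\begin{equation}\label{eq:formula}
\Delta_\al\theta=\int_0^\pi\frac{d\varphi}{\cos^2\varphi+\beta\sin^2\varphi+c\,R(\varphi,\sigma)^2\sin^4\varphi}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\beta>0$ and $c>0$, the function $\Omega$ is positive everywhere. By \eqref{eq:Omega} the map $\theta\mapsto\varphi$ is then a diffeomorphism of $[0,\Theta]$ onto $[0,\pi]$. Regarded as a function of $\varphi$, the radius $\rho>0$ solves \eqref{eq:cauchy}, so it equals $R(\cdot,\sigma)$. Integrating $d\theta=d\varphi/\Omega$ gives \eqref{eq:formula}.
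\end{proof}

\section{Proof of the monotonicity for $-2<\al<1$}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By the theorem on dependence upon initial values, $R$ is smooth on an open set, and this set contains $[0,\pi]\times\{\sigma(e)\}$ for every $e\in(0,1)$. Differentiating \eqref{eq:cauchy} with respect to $\sigma$ gives a scalar linear equation for $\partial_\sigma R$, with initial value $1$. Hence
$$
\partial_\sigma R(\varphi,\sigma)=\exp\int_0^\varphi \partial_\rho F\big(\psi,R(\psi,\sigma)\big)\,d\psi>0 .
$$
The integrand in \eqref{eq:formula} is smooth, so $\Delta_\al\theta$ is smooth in $e$ and we may differentiate under the integral sign:
\begin{equation}\label{eq:derivative}
\frac{\partial\Delta_\al\theta}{\partial e}
=\frac29\,(\al-1)(\al+2)\,\frac{d\sigma}{de}\int_0^\pi\frac{R\;\partial_\sigma R\,\sin^4\varphi}{\Omega(\varphi,R)^2}\,d\varphi .
\end{equation}
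The integral is positive, $d\sigma/de>0$ by \eqref{eq:sigma}, and $(\al-1)(\al+2)<0$.
\end{proof}

\begin{remark}
Dropping the term with $c$ in \eqref{eq:formula}, we find for $-2<\al<1$
$$
\Delta_\al\theta<\int_0^\pi\frac{d\varphi}{\cos^2\varphi+\beta\sin^2\varphi}=\frac{\pi}{\sqrt{2-\al}}<\pi .
$$
So no orbit has zero precession, which is the corollary drawn in \cite{Castelli15}. As $e\to0$ we have $\sigma\to0$, and $R(\cdot,0)\equiv0$. The middle term is therefore the limit of $\Delta_\al\theta$, in agreement with Newton's formula.
\end{remark}

\begin{remark}
The theorem can be restated in terms of the angular momentum, with the energy held fixed in place of $r_-$. The apsidal distances are simple zeros of $G=2(E+V_\al(r))-\ell^2/r^2$, where $\partial_\ell G<0$ and $\partial_rG(r_-)>0>\partial_rG(r_+)$. Hence $\partial_\ell r_->0>\partial_\ell r_+$ and $\partial_\ell e<0$. At fixed energy we conclude that $\partial_\ell\Delta_\al\theta>0$ for $-2<\al<1$.
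\end{remark}

\section{Proof of the monotonicity for the remaining exponents}\label{sec:other}

In the derivation of \eqref{eq:formula} and \eqref{eq:derivative}, the sign of $c$ served only to ensure that $\Omega>0$ along the orbit. When $c=0$ this is still evident, and \eqref{eq:formula} returns the constants $\Delta_1\theta=\pi$ and $\Delta_{-2}\theta=\pi/2$. When $c<0$ it requires a short verification, which leads to the following result of \cite{Rojas}.

\begin{proposition}
If $\al<-2$ or $1<\al<2$, then $\partial\Delta_\al\theta/\partial e>0$ for every $e\in(0,1)$.
\end{proposition}

\begin{proof}
Now $(\al-1)(\al+2)>0$, so by \eqref{eq:derivative} it suffices to show that
$$
D:=\rho^2\Omega=y^2+\beta x^2+cx^4=(x')^2-2kx^2x'+\beta(x^2+x^4)
$$
is positive on $[0,\Theta]$. This is clear wherever $x'\leq0$, because $k>0$ and $x$, $x'$ do not vanish together. Suppose that $x'(\theta_0)>0$. Since $x'(\Theta)<0$, there is a first zero $\theta_1$ of $x'$ in $(\theta_0,\Theta)$. System \eqref{eq:xy} gives $D'=2kxD+2cx^3x'$, and therefore
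$$
\big(r^{-2k}D\big)'=2c\,r^{-2k}x^3x'\leq0\qquad\text{on }[\theta_0,\theta_1].
$$
As $D(\theta_1)>0$, we conclude that $D(\theta_0)>0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bertrand}
J.~Bertrand.
\newblock Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe.
\newblock {\em C. R. Acad. Sci. Paris}, 77:849--853, 1873.

\bibitem{Valluri}
S.~R. Valluri, P.~Yu, G.~E. Smith, and P.~A. Wiegert.
\newblock An extension of Newton's apsidal precession theorem.
\newblock {\em Mon. Not. R. Astron. Soc.}, 358(4):1273--1284, 2005.

\bibitem{Castelli14}
R.~Castelli.
\newblock A study of the apsidal angle and a proof of monotonicity in the logarithmic potential case.
\newblock {\em J. Math. Anal. Appl.}, 413(2):727--751, 2014.

\bibitem{Castelli15}
R.~Castelli.
\newblock The monotonicity of the apsidal angle in power-law potential systems.
\newblock arXiv:1509.08662, 2015.

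\bibitem{Rojas}
D.~Rojas.
\newblock The monotonicity of the apsidal angle using the theory of potential oscillators.
\newblock arXiv:1710.08133, 2017.

\bibitem{Schaaf}
R.~Schaaf.
\newblock A class of Hamiltonian systems with increasing periods.
\newblock {\em J. Reine Angew. Math.}, 363:96--109, 1985.

\bibitem{MRV}
F.~Ma\~nosas, D.~Rojas, and J.~Villadelprat.
\newblock Study of the period function of a two-parameter family of centers.
\newblock {\em J. Math. Anal. Appl.}, 452:188--208, 2017.

\bibitem{AL}
U.~Abresch and J.~Langer.
\newblock The normalized curve shortening flow and homothetic solutions.
\newblock {\em J. Differential Geom.}, 23(2):175--196, 1986.

\bibitem{Andrews}
B.~Andrews.
\newblock Classification of limiting shapes for isotropic curve flows.
\newblock {\em J. Amer. Math. Soc.}, 16(2):443--459, 2003.

\bibitem{Tao}
G.~Tao.
\newblock The exact number of nonconstant positive solutions to the planar isotropic $L_p$ dual Minkowski problem.
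\newblock arXiv:2609.39636, 2026.

\bibitem{Sabatini}
M.~Sabatini.
\newblock On the period function of Li\'enard systems.
\newblock {\em J. Differential Equations}, 152:467--487, 1999.

\end{thebibliography}

\end{document}
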